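\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{maincorollary*}{Main Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\co{\colon\thinspace}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LN}{\mathcal{L}_0 N}
\newcommand{\LL}{\mathcal{L}_0 L}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nov}{\underline{\Lambda}}
\newcommand{\Dfix}{D^{\mathrm{fix}}}

\begin{document}

\title[Holomorphic annuli]{Holomorphic annuli and exact Lagrangian embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed exact Lagrangian $L\subset T^*N$, Ritter showed that the
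transfer $H_*(N)\to H_*(L)$ extends to the Novikov homology of the free
loopspaces. We give a short proof which uses neither Floer homology nor
Morse theory. No hypothesis is placed on $\pi_1$, on the Maslov class or on
spin structures.

The proof considers holomorphic annuli of one fixed modulus with one boundary
circle on $L$. Projecting the other circle to $N$ gives a proper map to the
free loopspace of $N$, which over the constant loops is the projection
$L\to N$. The transfer then comes from Poincar\'e duality on
finite-dimensional manifolds.
\end{abstract}

\maketitle

\section{Introduction}
Let $N^n$ be a closed connected manifold and let $\theta$ be the canonical
$1$-form on $T^*N$. A closed submanifold $L^n\subset T^*N$ is an \emph{exact
Lagrangian} if $\theta|_L$ is exact, and one would like to compare its
topology with that of $N$. Treating components separately, we take $L$ to be
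connected. To begin with, suppose that $N$ and $L$ are oriented.

The projection $p\co L\to N$ has a transfer $p_!\co H_*(N)\to H_*(L)$, the map
Poincar\'e dual to $p^*$. Write $\cL N$ for the space of smooth free loops,
$\LN$ for its component of contractible loops, and $c\co N\to\LN$ for the
inclusion of the constants. Viterbo \cite{Viterbo} extended $p_!$ to the
homology of the loopspaces, and Ritter \cite{Ritter} proved a twisted version.
To state it, put $\Lambda=\Z((t))$, and for an integral class $\alpha$ of
degree one let $\Nov_\alpha$ be the local system with fibre $\Lambda$ whose
holonomy around a loop $\ell$ is $t^{\alpha(\ell)}$.

\begin{maintheorem*}[Ritter]
Let $L\subset T^*N$ be exact and let $\alpha\in H^1(\LN)$. There is a
$\Lambda$-linear map $\cL p_!$ of degree zero for which the following diagram
commutes:
$$
\xymatrix{
H_*(\LL;\Nov_{(\cL p)^*\alpha}) & H_*(\LN;\Nov_\alpha) \ar[l]_-{\cL p_!} \\
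H_*(L;c^*\Nov_{(\cL p)^*\alpha}) \ar[u]^{c_*} &
H_*(N;c^*\Nov_\alpha) \ar[l]_-{p_!} \ar[u]_{c_*} }
$$
When $c^*\alpha=0$ the lower arrow is
$p_!\otimes 1\co H_*(N)\otimes\Lambda\to H_*(L)\otimes\Lambda$. The same holds
for the full loopspaces and all $\alpha\in H^1(\cL N)$.
\end{maintheorem*}

Our proof runs as follows. Let $\cM$ be the space of holomorphic maps
$u\co[0,1]\times S^1\to T^*N$ which send $\{1\}\times S^1$ into $L$. The two
boundary circles give maps
$$
\cL N\stackrel{\Phi}{\longleftarrow}\cM\stackrel{b}{\longrightarrow}\cL L,
\qquad \Phi(u)=\pi\circ u(0,\cdot),\quad b(u)=u(1,\cdot),
$$
where $\pi\co T^*N\to N$ is the bundle projection. Three facts are needed.
\begin{enumerate}
\item $\Phi$ is proper, by exactness and a maximum principle. So it has a
transfer $\Phi_!$, defined on finite-dimensional families of loops.
\item An annulus over a constant loop has zero energy. So over $N\subset\cL N$
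the map $\Phi$ is $p\co L\to N$.
\item The annuli themselves are a homotopy from $\Phi$ to $\cL p\circ b$. So
the two pull-backs to $\cM$ of a local system on $\cL N$ agree.
\end{enumerate}
Thus $b_*\Phi_!$ extends $p_!$, with arbitrary local coefficients (Theorem
\ref{TheoremTransfer}). Over $\Z$ its target carries a system of signs
$\sigma$ coming from the orientations of $\cM$. The need for such signs in
Viterbo's transfer was discovered by Kragh \cite{Kragh}. Deeper results show
that $\sigma$ is always trivial (Remark \ref{RemarkSigns}). We avoid those
results by a short topological argument, which proves the integral statement
whatever $\sigma$ is.

Ritter's applications follow as well. Of his hypothesis that all $\pi_m(N)$,
$m\geq 2$, are finitely generated, we need only the case $m=2$.

\begin{maincorollary*}
Let $L\subset T^*N$ be exact, with $L$ and $N$ not necessarily orientable. If
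the abelian group $\pi_2(N)$ is finitely generated, then $p_*\pi_2(L)$ has
finite index in it. This applies when $N$ is simply connected, and in that
case $p^*\co H^2(N)\to H^2(L)$ is injective.
\end{maincorollary*}

The proof in \cite{Ritter} constructs twisted symplectic cohomology, computes
it for $T^*N$ and $T^*L$ by the isomorphism of Abbondandolo and Schwarz
\cite{AS}, and relates the two by Viterbo functoriality. The constructions of
Viterbo \cite{Viterbo} and Kragh \cite{Kragh} use Conley indices of
finite-dimensional approximations to Hamiltonian action functionals. The Main
Theorem also follows from the much harder fact that $p$ is a homotopy
equivalence \cite{AK,Guillermou}. The present argument involves no
Hamiltonians, periodic orbits, broken trajectories, gluing or generic
perturbations.

The moduli space has close precedents. Boundary conditions on the cotangent
fibres along a loop appear in \cite{AS}. Annuli with this condition at one end
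and the \emph{zero section} at the other are used by Abouzaid
\cite{AbouzaidBook} in proving Viterbo's isomorphism. Closest to our argument,
Bro\'ci\'c and Cant \cite{BrocicCant} show that such Floer cylinders, of fixed
finite length, form a compact manifold mapping with degree one to a given
family of loops. Evaluating boundaries of curves in the loopspace of a
Lagrangian is an idea of Fukaya \cite{Fukaya}; for half-cylinders see
\cite{CL,AbouzaidFibre}. Identifying the solutions of zero energy with $L$
goes back to Gromov \cite{Gromov}. What we add is the observation that, with
an arbitrary exact $L$ at the second end, the unperturbed annuli of a single
modulus already define the transfer and prove its compatibility with $p_!$.

Section \ref{SectionAnnuli} proves compactness, section
\ref{SectionTransversality} reduces to finite dimensions, and section
\ref{SectionTransfer} constructs the transfer. These three sections make no
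orientability assumption. The theorem and the corollary are deduced in
sections \ref{SectionMainTheorem} and \ref{SectionCorollary}, and section
\ref{SectionUnoriented} records the unoriented version of the theorem.

\section{Holomorphic annuli}\label{SectionAnnuli}

\subsection{Setup}
Put $\omega=d\theta$. Choose a metric on $N$ such that the fibrewise norm
$\rho\co T^*N\to[0,\infty)$ is less than $1$ on $L$. Fix an
$\omega$-compatible almost complex structure $J$ which is of contact type on
$\{\rho\geq1\}$, meaning that $\theta\circ J=d\rho$ there. Tangent vectors to
$T^*N$ are measured by $g=\omega(\cdot,J\cdot)$. Since $L$ is exact and
embedded, there is a smooth function $f$ on $T^*N$ such that $\theta-df$
restricts to zero on $L$.

Let $A=[0,1]\times S^1$, where $S^1=\R/\Z$, with coordinates $(s,\tau)$. An
\emph{annulus over} $\gamma\in\cL N$ is a smooth map $u\co A\to T^*N$ with
$$
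\partial_su+J\partial_\tau u=0,\qquad
u(0,\tau)\in T^*_{\gamma(\tau)}N,\qquad u(1,\tau)\in L.
$$

\subsection{Standard analytic results}
Besides the implicit function theorem and the strong maximum principle, we use
the following facts from \cite{MS}.
\begin{enumerate}
\item[(A1)] Let $J_\nu\to J_\infty$ be a $C^\infty_{\mathrm{loc}}$-convergent
sequence of almost complex structures, and let $F$ be a properly embedded
submanifold of half dimension which is totally real for all of them.
Holomorphic maps of class $W^{1,3}$ with boundary on $F$ are smooth. Consider
$J_\nu$-holomorphic maps with boundary on $F$, defined on open sets exhausting
a Riemann surface with boundary. If their images lie in one compact set and
their first derivatives are uniformly bounded, then a subsequence converges in
$C^\infty_{\mathrm{loc}}$ \cite[Appendix B.4]{MS}.
\item[(A2)] A real Cauchy--Riemann operator $W^{1,3}\to L^3$ on $A$, with
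smooth coefficients and totally real boundary conditions, is Fredholm. Its
index is the boundary Maslov index, since $\chi(A)=0$. The elements of
$L^{3/2}$ which annihilate its image are smooth up to the boundary
\cite[Appendices C.1, C.2]{MS}.
\item[(A3)] A $W^{1,3}_{\mathrm{loc}}$ solution of a linear Cauchy--Riemann
equation with smooth coefficients on a connected surface is zero if it
vanishes on a nonempty open set \cite[Section 2.3]{MS}.
\end{enumerate}

\subsection{Energy}
Let $u$ be an annulus over $\gamma$. By exactness the circle $s=1$ contributes
nothing to Stokes' formula, so
\begin{equation}\label{EqEnergy}
\mathcal{E}(u):=\int_A|\partial_su|^2\,ds\,d\tau=\int_Au^*\omega
=-\int_0^1\langle u(0,\tau),\dot\gamma(\tau)\rangle\,d\tau,
\end{equation}
where the bracket pairs covectors with vectors. In particular \emph{the annuli
over a constant loop $x\in N$ are the constant maps to $p^{-1}(x)$.}

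\subsection{The maximum principle}
\begin{lemma}\label{LemmaBound}
If $u$ is an annulus over $\gamma$ and $C>\max|\dot\gamma|$, then
$\rho\circ u\leq e^C$ and $\mathcal{E}(u)\leq Ce^C$.
\end{lemma}
\begin{proof}
On $\{\rho>1\}$ put $\lambda=\theta/\rho$. The distribution
$\mathcal{H}=\ker\theta\cap\ker d\rho$ is $J$-invariant, hence so is its
$\omega$-complement. That complement is the kernel of $d\lambda$, and
$d\lambda=\omega/\rho$ on $\mathcal{H}$. So $d\lambda(v,Jv)\geq0$ for all $v$.

Consider $h=\log(\rho\circ u)+Cs\co A\to[-\infty,\infty)$. Where
$\rho\circ u>1$, the identities $d\log\rho=\lambda\circ J$ and
$J\partial_su=\partial_\tau u$ give
$$
\partial_sh=\lambda(\partial_\tau u)+C,\qquad
\partial_\tau h=-\lambda(\partial_su),\qquad
\Delta h=d\lambda(\partial_su,J\partial_su)\geq0.
$$
Suppose that $\max h>C$. Then $\rho\circ u>1$ at every maximum point, so there
is none on $s=1$. There is none on $s=0$ either, because there
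$|\lambda(\partial_\tau u)|\leq|\dot\gamma|$ and so $\partial_sh>0$. By the
strong maximum principle the set of maximum points is open. It is also closed
and nonempty, so it is all of $A$, a contradiction. Thus $h\leq C$, which
gives the first bound. The second follows from \eqref{EqEnergy}.
\end{proof}

\subsection{Fixing the boundary condition}\label{SubsectionGraphs}
The graph of an annulus over $\gamma$ is a holomorphic curve in
$W=(\R\times S^1)\times T^*N$ for the product structure $i\oplus J$. Its
boundary lies on the totally real submanifold
$$
F_\gamma=\{(0,\tau,y):\pi(y)=\gamma(\tau)\}\ \cup\ (\{1\}\times S^1\times L).
$$
For $\gamma'$ near $\gamma$ there is a diffeomorphism $\Psi_{\gamma'}$ of $W$,
covering the identity of $\R\times S^1$, which takes $F_{\gamma'}$ to
$F_\gamma$, depends smoothly on $\gamma'$, and is the identity for
$\gamma'=\gamma$. Indeed, in exponential coordinates $w$ centred at
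$\gamma(\tau)$, take the cotangent lift of
$$
w\longmapsto w-\beta(s,|w|)\exp_{\gamma(\tau)}^{-1}\gamma'(\tau),
$$
where $\beta$ is a cut-off function of small support, equal to $1$ near
$(0,0)$.

\subsection{Compactness}
\begin{proposition}\label{PropCompact}
Let $\gamma_\nu\to\gamma$ in $C^\infty$ and let $u_\nu$ be an annulus over
$\gamma_\nu$. Then a subsequence converges in $C^\infty$ to an annulus over
$\gamma$.
\end{proposition}
\begin{proof}
Lemma \ref{LemmaBound} bounds the images and the energies. The maps
$\widetilde u_\nu(z)=\Psi_{\gamma_\nu}(z,u_\nu(z))$ have boundary on
$F_\gamma$ and are holomorphic for structures converging to $i\oplus J$. By
(A1) it suffices to bound $R_\nu=\max|\partial_su_\nu|$.

Suppose that $R_\nu\to\infty$ along a subsequence, the maximum being attained
at $z_\nu$. We may assume that $z_\nu$ converges, and that
$R_\nu\operatorname{dist}(z_\nu,\partial A)$ either tends to infinity or is
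bounded. In the second case replace $z_\nu$ by the nearest boundary point. By
(A1) a subsequence of the maps $\widetilde u_\nu(z_\nu+z/R_\nu)$ converges. The
first component of the limit is constant. The second is a nonconstant
$J$-holomorphic plane or half-plane $v$ in $T^*N$, with bounded image and
finite energy. Its boundary, if any, lies on $L$ or on a single cotangent
fibre. Let $\theta'$ be $\theta-df$ if the boundary lies on $L$, and $\theta$
otherwise. Then $\theta'$ is a primitive of $\omega$ which vanishes along the
boundary of $v$.

Let $\ell(R)$ be the length of $v$ restricted to $|z|=R$. By Cauchy--Schwarz,
$\int_1^\infty\ell(R)^2\,dR/R\leq2\pi\mathcal{E}(v)<\infty$, so
$\liminf_{R\to\infty}\ell(R)=0$. By Stokes' formula for $\theta'$, the energy
of $v$ on $|z|\leq R$ is at most a constant times $\ell(R)$. Hence
$\mathcal{E}(v)=0$, contradicting that $v$ is nonconstant.
\end{proof}

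\section{Transversality}\label{SectionTransversality}
We now replace $\cL N$ by an increasing sequence of finite-dimensional
manifolds over which the annuli are cut out transversely. This way of treating
a proper Fredholm map is classical, see Elworthy and Tromba \cite{ET}.

\subsection{The linearized operator}\label{SubsectionLinearized}
Let $\mathcal{B}$ be the space of all smooth maps $u\co A\to T^*N$ sending
$\{1\}\times S^1$ into $L$. Shrinking $A$ onto that circle shows that
$b\co\mathcal{B}\to\cL L$, $b(u)=u(1,\cdot)$, is a homotopy equivalence. For
$u\in\mathcal{B}$ put
$$
D_u\xi=\nabla_s\xi+J\nabla_\tau\xi+(\nabla_\xi J)\partial_\tau u\ \in L^3,
$$
where $\nabla$ is the Levi-Civita connection of $g$, and $\xi$ is a $W^{1,3}$
vector field along $u$ which is tangent to $L$ on $s=1$. Let $\Dfix_u$ be the
restriction of $D_u$ to those $\xi$ with $d\pi\,\xi(0,\cdot)=0$. By (A2) it is
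Fredholm. Its index is locally constant on $\mathcal{B}$, and is zero at
constant maps.

Recall how a Fredholm operator $D$ is oriented \cite[Appendix A.2]{MS}. Extend
it to a surjective operator $\widehat D$ on a larger domain, with
finite-dimensional quotient $V$ by the old domain. An orientation of $D$ is an
orientation of $\ker\widehat D$ relative to $V$. A further extension enlarges
$\ker\widehat D$ and $V$ by the same quotient space, and this identifies the
relative orientations. The orientations of the $\Dfix_u$ define a local system
on $\mathcal{B}$ with fibre $\Z$. Since $b$ is a homotopy equivalence, we may
write it as $b^*\sigma$ for a local system $\sigma$ on $\cL L$.

\subsection{Regular loops}
Embed $N$ in some $\R^m$ and let $r\co U\to N$ be the projection of an open
tubular neighbourhood. Then $x\mapsto\gamma_x=r\circ x$ is a homotopy
equivalence $\cL U\to\cL N$. Let $V_k$ be the space of $\R^m$-valued
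trigonometric polynomials of degree at most $k$, and put
$$
Y_0=N\ \text{(constant loops)},\qquad Y_k=V_k\cap\cL U\quad(k\geq1).
$$
Consider the pairs $(x,u)$ where $x\in Y_k$ and $u\in W^{1,3}(A,T^*N)$
satisfies the boundary conditions of an annulus over $\gamma_x$. They form a
Banach manifold, which the diffeomorphisms $\Psi$ of (\ref{SubsectionGraphs})
trivialize locally over $Y_k$. The expression
$\partial_su+J\partial_\tau u$ is a smooth section of the bundle of $L^3$
vector fields along $u$, and its zeros are smooth by (A1). Its linearization
at a zero is
$$
D^k_{x,u}(v,\xi)=D_u\xi,\qquad\text{where } v\in T_xY_k
\text{ and } d\pi\,\xi(0,\cdot)=dr_x(v).
$$
This extends $\Dfix_u$, with quotient $T_xY_k$. Define
$$
X_k=\{x\in Y_k: D^k_{x,u}\text{ is surjective for every annulus $u$ over }
\gamma_x\}.
$$
Since $D^{k+1}_{x,u}$ extends $D^k_{x,u}$, we have $X_k\subset X_{k+1}$.

\begin{lemma}\label{LemmaRegular}
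The set $X_k$ is open in $Y_k$, and $X_0=N$. Every compact subset of $Y_j$
lies in some $X_k$.
\end{lemma}
\begin{proof}
Surjectivity is an open condition, so $Y_k\setminus X_k$ is closed by
Proposition \ref{PropCompact}.

An annulus over $x\in N$ is a constant $y\in L$, and $D^0_{x,y}$ has index
$n$. An element of its kernel is a holomorphic map $\xi\co A\to T_y(T^*N)$
whose boundary circles lie in the affine Lagrangian subspaces $d\pi^{-1}(v)$
and $T_yL$. By Stokes' formula $\xi$ has zero energy, so it is constant. The
kernel is therefore $T_yL$, of dimension $n$, and $D^0_{x,y}$ is surjective.
Thus $X_0=N$.

Now fix $x\in Y_j$ and an annulus $u$ over $\gamma_x$. We claim that
$D^k_{x,u}$ is surjective for large $k$. Let $\eta\neq0$ annihilate the image
of $\Dfix_u$. It is smooth by (A2). Integrating by parts shows that it solves
the adjoint equation, which has the form
$\nabla_s\eta-J\nabla_\tau\eta+S\eta=0$, that it is orthogonal to $TL$ on
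$s=1$ and to $\ker d\pi$ on $s=0$, and that
\begin{equation}\label{EqParts}
\int_Ag(D_u\xi,\eta)\,ds\,d\tau=-\int_0^1g(\xi(0,\tau),\eta(0,\tau))\,d\tau
\end{equation}
for all $\xi$ in the domain of $D_u$. If $\eta(0,\cdot)$ were identically
zero, we could extend $\eta$ by zero across $s=0$, and (A3) would give
$\eta=0$. So \eqref{EqParts} is a nonzero $C^0$-continuous linear function of
the vector field $d\pi\,\xi(0,\cdot)$ along $\gamma_x$. The fields $dr_x(v)$
with $v\in\bigcup V_k$ are $C^0$-dense, because $r$ is a submersion. Hence
$\eta$ does not annihilate the image of $D^k_{x,u}$ for large $k$. The
annihilators of these closed images thus form a decreasing sequence of
finite-dimensional spaces with zero intersection, and the claim follows.

A value of $k$ which works for $u$ works for all nearby annuli, and the annuli
over $\gamma_x$ form a compact set. So $x\in X_k$ for some $k$. The sets
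$X_k\cap Y_j$, $k\geq j$, are therefore an increasing open cover of $Y_j$,
which proves the last statement.
\end{proof}

\begin{lemma}\label{LemmaLimit}
For any local system $E$ on $\cL N$, the maps $x\mapsto\gamma_x$ induce an
isomorphism $\varinjlim H_*(X_k;E)\cong H_*(\cL N;E)$, where pull-backs of $E$
are again written $E$.
\end{lemma}
\begin{proof}
By Lemma \ref{LemmaRegular} we may replace $X_k$ by $Y_k$, so we must show
that $\varinjlim H_*(\cL U,Y_k;E)=0$. A relative cycle for $(\cL U,Y_j)$ is
supported in a compact set $K\subset\cL U$. The Fej\'er means $x_k\in V_k$ of
$x$ converge to $x$ in $C^0$, uniformly for $x\in K$. For large $k$ the linear
homotopy from $x$ to $x_k$ therefore stays in $\cL U$. It moves $K$ into $Y_k$
and keeps $K\cap Y_j$ inside $Y_k$. So the cycle is zero in
$H_*(\cL U,Y_k;E)$.
\end{proof}

\subsection{The moduli spaces $\cM_k$}
Let $\cM_k$ be the set of pairs $(x,u)$ where $x\in X_k$ and $u$ is an annulus
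over $\gamma_x$ with $\operatorname{ind}\Dfix_u=0$. Put $\Phi_k(x,u)=x$ and
$b(x,u)=b(u)$. For a map of manifolds $\Phi\co M\to X$, write
$o(\Phi)=o_M\otimes\Phi^*o_X$, where $o_M$ and $o_X$ are the orientation
systems.

\begin{proposition}\label{PropModuli}
\begin{enumerate}
\item $\Phi_k\co\cM_k\to X_k$ is a proper smooth map between manifolds of
equal dimension, and $\Phi_0$ is $p\co L\to N$.
\item $\Phi_{k+1}$ is transverse to the submanifold $X_k\subset X_{k+1}$, whose
preimage is $\cM_k$.
\item There are isomorphisms $o(\Phi_k)\cong b^*\sigma$, compatible with the
inclusions $\cM_k\subset\cM_{k+1}$. In particular $o(p)\cong c^*\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
By the implicit function theorem $\cM_k$ is a manifold with tangent spaces
$\ker D^k_{x,u}$, of dimension $\dim X_k$. Properness is Proposition
\ref{PropCompact}, and $\cM_0=L$ by \eqref{EqEnergy}.

For (2), let $(x,u)\in\cM_k$ and $v\in T_xX_{k+1}$. Choose $\xi$ so that
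$(v,\xi)$ lies in the domain of $D^{k+1}_{x,u}$. By surjectivity there is a
pair $(v',\xi')$ in the domain of $D^k_{x,u}$ with $D_u\xi'=D_u\xi$. The
difference of the two pairs is tangent to $\cM_{k+1}$, and it projects to $v$
modulo $T_xX_k$.

Part (3) is the description of orientations in (\ref{SubsectionLinearized}),
applied to the successive surjective extensions $D^k_{x,u}$ of $\Dfix_u$.
\end{proof}

\section{The transfer map}\label{SectionTransfer}

\subsection{Transfers of proper maps}
Let $\Phi\co M\to X$ be a proper smooth map of $d$-manifolds and let $E$ be a
local system on $X$. Poincar\'e duality and pull-back with compact supports
define
\begin{multline*}
\Phi_!\co H_*(X;E)\cong H_c^{d-*}(X;E\otimes o_X)\\
\longrightarrow H_c^{d-*}(M;\Phi^*(E\otimes o_X))
\cong H_*(M;\Phi^*E\otimes o(\Phi)).
\end{multline*}
Suppose that $\Phi$ is transverse to a submanifold $X'$, and let
$\Phi'\co M'\to X'$ be its restriction to $M'=\Phi^{-1}(X')$. Then $d\Phi$
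identifies the normal bundles, so $o(\Phi)|_{M'}=o(\Phi')$. Writing $i$ for
both inclusions, we have the standard formula
\begin{equation}\label{EqBaseChange}
\Phi_!\circ i_*=i_*\circ\Phi'_!.
\end{equation}
Indeed, $i_*$ is Poincar\'e dual to multiplication by the Thom class of the
normal bundle followed by extension by zero, and by transversality $\Phi$
pulls the Thom class of $X'$ back to that of $M'$.

\subsection{Construction of the transfer}
\begin{theorem}\label{TheoremTransfer}
Let $L\subset T^*N$ be exact. For every local system $E$ of modules on $\cL N$
there is a linear map of degree zero
$$
T\co H_*(\cL N;E)\to H_*(\cL L;(\cL p)^*E\otimes\sigma)
\qquad\text{with}\qquad T\circ c_*=c_*\circ p_!.
$$
The same holds with $\cL_0$ in place of $\cL$.
\end{theorem}
\begin{proof}
For $(x,u)\in\cM_k$ the path $s\mapsto\pi\circ u(s,\cdot)$ in $\cL N$ runs
from $\gamma_x$ to $\cL p(b(u))$. Parallel transport along these paths gives
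an isomorphism $\Phi_k^*E\cong b^*(\cL p)^*E$. It is compatible with
increasing $k$, and it is the identity on $\cM_0$. Together with Proposition
\ref{PropModuli}, this defines
$$
T_k\co H_*(X_k;E)\xrightarrow{(\Phi_k)_!}
H_*(\cM_k;b^*((\cL p)^*E\otimes\sigma))\xrightarrow{\,b_*\,}
H_*(\cL L;(\cL p)^*E\otimes\sigma).
$$
By \eqref{EqBaseChange} we have $T_{k+1}\circ i_*=T_k$, so by Lemma
\ref{LemmaLimit} the $T_k$ define a map $T$ on $H_*(\cL N;E)$. Since $X_0=N$
and $\Phi_0=p$, and since $b=c$ on $\cM_0=L$, we get
$T\circ c_*=T_0=c_*\circ p_!$.

For the last statement, extend $E$ by zero to the other components of $\cL N$,
and follow $T$ by the projection to the summand of $\LL$.
\end{proof}

If $2E=0$, then tensoring with $\sigma$ has no effect and we omit it.

\section{Proof of the Main Theorem}\label{SectionMainTheorem}
It remains to remove $\sigma$ from the integral statement. For a connected
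manifold $M$, evaluation at $0$ is a fibration $q\co\cL_0M\to M$ with section
$c$. Its fibre is the space $\Omega_0M$ of contractible based loops, so
$\pi_1(\cL_0M)=\pi_2(M)\rtimes\pi_1(M)$.

Part (2) of the next lemma is essentially the vanishing result of Albers,
Frauenfelder and Oancea \cite{AFO}, who credit the use of the loop
multiplication to Seidel. For Novikov coefficients it was first proved in
\cite{Ritter}, under a finiteness assumption.

\begin{lemma}\label{LemmaVanishing}
Let $E$ be a local system on $\cL_0M$.
\begin{enumerate}
\item If $\pi_2(M)$ acts trivially on $E$, then
$c_*\co H_*(M;c^*E)\to H_*(\cL_0M;E)$ has a left inverse $q_*$.
\item Suppose that as a $\pi_2(M)$-module $E$ is a finite sum $\bigoplus E_i$,
where $1-a_i$ acts invertibly on $E_i$ for some $a_i\in\pi_2(M)$. Then
$H_*(\cL_0M;E)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $E\cong q^*c^*E$, and $q\circ c$ is the identity.

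For (2), by the Serre spectral sequence it suffices to prove that
$H_*(\Omega_0M;E_i)=0$. Using Moore loops, regard $\Omega_0M$ as a topological
monoid, and represent $a_i$ by a loop $g_s$ based at the unit. Then
$\gamma\mapsto g_s\gamma$ is a homotopy from the identity map to itself, and
parallel transport along it is the automorphism $a_i$ of $E_i$. By homotopy
invariance $a_i$ acts as the identity on $H_*(\Omega_0M;E_i)$. So on this
group $1-a_i$ is both zero and invertible.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The orientations of $L$ and $N$ trivialize $o(p)=c^*\sigma$. If $\sigma$ is
trivial, we extend this trivialization and take $\cL p_!=T$, with
$E=\Nov_\alpha$ in Theorem \ref{TheoremTransfer}.

Otherwise we argue as follows. It suffices to treat contractible loops, since
$c$ takes values there and a map can be extended by zero to the other
components. If $\alpha$ vanishes on $\pi_2(N)$, then
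$\cL p_!=c_*\circ p_!\circ q_*$ makes the diagram commute, by Lemma
\ref{LemmaVanishing}(1).

Suppose that $\alpha$ is nonzero on $\pi_2(N)$. The class
$\alpha'=\alpha-q^*c^*\alpha$ agrees with $\alpha$ on $\pi_2(N)$ and has
$c^*\alpha'=0$. Let $E$ be the local system with fibre $\Z_2((t))$ and
holonomy $t^{\alpha'}$, where $\Z_2=\Z/2\Z$. For $d\neq0$ the element $1-t^d$
is a unit of $\Z((t))$ and of $\Z_2((t))$. So $H_*(\LN;E)=0$ by Lemma
\ref{LemmaVanishing}(2), and Theorem \ref{TheoremTransfer} gives
$$
c_*[L]=c_*p_![N]=Tc_*[N]=0\quad\text{in }H_n(\LL;(\cL p)^*E).
$$
As $[L]\neq0$, Lemma \ref{LemmaVanishing}(1) shows that $\pi_2(L)$ acts
nontrivially on $(\cL p)^*E$. That is, $(\cL p)^*\alpha$ is nonzero on
$\pi_2(L)$. Now apply Lemma \ref{LemmaVanishing}(2) over $\Z((t))$ to both $N$
and $L$. The two groups in the top row of the diagram vanish, so the diagram
commutes.

Finally, if $c^*\alpha=0$ then the systems in the bottom row are constant.
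Since $\Lambda$ is flat over $\Z$ and $p_!$ is natural in the coefficients,
the lower arrow is $p_!\otimes1$.
\end{proof}

\begin{remark}\label{RemarkSigns}
The following is not needed above, but it identifies the map. By
\cite[Theorem 1.1]{Georgieva}, the holonomy of $\sigma$ around a loop in
$\cL L$ is given by evaluating $w_2(L)+p^*w_2(N)$ on the corresponding torus.
This class is zero because $p$ is a homotopy equivalence \cite{AK}. So the
first case of the proof is the one which always occurs, and $\cL p_!$ is the
map $T$ defined by the annuli.

On contractible loops it satisfies $(\cL p)_*\circ T=\deg p$. Indeed, keeping
only the annuli with $b(u)\in\LL$, this composite is induced by
$(\Phi_k)_*(\Phi_k)_!$, which over each component of $X_k$ is multiplication
by the degree. These degrees all equal the effect of the composite on
$H_0(\LN;\Z)=\Z$, and a constant loop shows that this is $\deg p$.
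\end{remark}

\section{Proof of the Corollary}\label{SectionCorollary}
Let $a_1,\dots,a_l$ generate $\pi_2(N)$ and put $G=\pi_1(N)$. If
$p_*\pi_2(L)$ has infinite index, it is killed by a nonzero homomorphism
$\phi\co\pi_2(N)\to\Z$. Let $E$ be the group of all functions
$\psi\co G\to\Z_2((t))$. We make it a local system on $\LN$ by letting
$a\in\pi_2(N)$ and $h\in G$ act by
$$
(a\psi)(g)=t^{\phi(g^{-1}\cdot a)}\,\psi(g),\qquad (h\psi)(g)=\psi(h^{-1}g).
$$
Partition $G$ according to the least $i$ with $\phi(g^{-1}\cdot a_i)\neq0$.
This splits $E$ as in Lemma \ref{LemmaVanishing}(2), so $H_*(\LN;E)=0$. The
constant function $1$ is $G$-invariant, so it defines a class
$[N]\otimes1\in H_n(N;c^*E)$, whose transfer is $[L]\otimes1$. By Theorem
\ref{TheoremTransfer}, $c_*([L]\otimes1)=0$.

Restricting functions to $p_*\pi_1(L)\subset G$ maps $(\cL p)^*E$ onto a local
system $E'$ on $\LL$. The group $\pi_2(L)$ acts trivially on $E'$, because
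$p_*\pi_1(L)$ preserves $p_*\pi_2(L)\subset\ker\phi$. With coefficients in
$E'$ the class $[L]\otimes1$ is nonzero, and $c_*$ is injective by Lemma
\ref{LemmaVanishing}(1). This contradiction shows that the index is finite.

If $N$ is simply connected, then $\pi_2(N)=H_2(N)$ is finitely generated and
$H^2(N)=\operatorname{Hom}(\pi_2(N),\Z)$. A class in the kernel of $p^*$
vanishes on the finite index subgroup $p_*\pi_2(L)$, so it is zero. \qed

\section{Unoriented theory}\label{SectionUnoriented}
When $L$ or $N$ is not orientable, \cite{Ritter} states the Main Theorem over
$\Lambda=\Z_2((t))$, with $\alpha$ still an integral class. Then
$2\Nov_\alpha=0$, so this version is the case $E=\Nov_\alpha$ of Theorem
\ref{TheoremTransfer}. Its proof needs neither orientations of the moduli
spaces nor section \ref{SectionMainTheorem}.

\end{document}
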